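\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newcounter{subpart}[section]
\renewcommand{\thesubpart}{\arabic{section}.\arabic{subpart}}
\newcommand{\runin}[1]{\par\smallskip\noindent
  \refstepcounter{subpart}{\bf \thesubpart\ #1}\hspace*{1em}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{pf}{\noindent{\it Proof:}\/ }{\qed\par\medskip}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gd}{{\mathfrak d}}
\newcommand{\ov}{\overline}
\newcommand{\bs}{\backslash}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
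\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\mass}{\operatorname{mass}}

\begin{document}

\title[Orthonormal bases and unimodular lattices]
{Constructing many orthonormal bases via unimodular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many mutually orthogonal triples can there be
among $n$ lines through the origin of three-space?
Over the reals this is the problem of unit
equilateral triangles on the sphere of radius
$1/\sqrt2$, for which the known bounds have order
$n$ and $n^{4/3}$. We show that the answer is not
linear, even up to powers of $\log n$: there are $n$
lines in $\RR^3$ with
$n\exp(c(\log n)^{1/3}/\log\log n)$ orthogonal
triples. In $\CC^3$ we obtain $n^{1+\delta}$ triples
for a fixed $\delta>0$. Both configurations come
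from unimodular lattices. The complex one uses
totally real fields of large degree in which one
prime splits completely.
\end{abstract}

\maketitle

Two points of the sphere of radius $1/\sqrt2$ in
$\RR^3$ are at distance $1$ precisely when they are
orthogonal. Erd\H{o}s, Hickerson and Pach
(\cite{EHP}) used this to turn incidences of points
and lines into unit distances, and so found $n$
points on this sphere spanning $cn^{4/3}$ of them.
By the Szemer\'edi-Trotter theorem (\cite{ST}) this
order is the largest possible. The unit distance
problem is thus solved for this particular radius,
and one can go on to count larger patterns.

Frankl and Woodruff (\cite{FW}) did so for paths and
cycles. They obtained essentially sharp bounds apart
from a few short cycles, and the first case they
left open is that of triangles. It is convenient to
state it for lines. For a finite set $X$ of lines
through the origin of $\RR^3$, let $t(X)$ be the
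number of unordered triples of mutually orthogonal
lines in $X$, and let $f_\RR(n)$ be the maximum of
$t(X)$ for $|X|\leq n$. The largest number of unit
triangles among $n$ points of the sphere lies
between $f_\RR(n)$ and $8f_\RR(n)$. Disjoint bases
give a linear lower bound, and an orthogonal pair
belongs to at most one triple, so that
\begin{equation}
\label{known}
 \lfloor n/3\rfloor\leq f_\RR(n)=O(n^{4/3}).
\end{equation}
We know of no improvement in the literature to
either order of magnitude.

Define $f_\CC(n)$ in the same way for complex lines
in $\CC^3$ with its Hermitian inner product. This
counts the measurement contexts which can be formed
from $n$ rays in a three-level quantum system, the
setting of the Kochen-Specker theorem (\cite{KS}).
The bounds (\ref{known}) hold for $f_\CC$ as well,
by the complex Szemer\'edi-Trotter theorem of T\'oth
and Zahl (\cite{Tot,Zah}).

The grids which have many orthogonal pairs do not
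give comparably many triples, since the vector
product of two short vectors is usually long. One
might therefore expect the lower bound in
(\ref{known}) to be close to the truth. Our purpose
is to prove the following two results.

\begin{theorem}
\label{real}
As $n\to\infty$ we have
\[ f_\RR(n)\geq n\exp\Bigl((12^{1/3}-o(1))\,
   \frac{(\log n)^{1/3}}{\log\log n}\Bigr). \]
In particular the number of unit triangles among $n$
points on the sphere of radius $1/\sqrt2$ is not
$O(n(\log n)^A)$ for any $A$.
\end{theorem}

\begin{theorem}
\label{complex}
There is a constant $\delta>0$ such that
$f_\CC(n)\geq n^{1+\delta}$ for all sufficiently
large $n$.
\end{theorem}

These theorems do not determine the order of either
function. Our $\delta$ is effective but very small,
and we do not know whether $f_\RR(n)$ also exceeds a
power $n^{1+\delta}$. We do show that over $\RR$ no
such power can come from integer vectors whose
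length is polynomial in $n$
(Proposition~\ref{upper}).

The paper has three sections. Section~\ref{seccount}
describes the method and collects the elementary
counts it needs. Section~\ref{secherm} contains the
proof of Theorem~\ref{complex}. In
Section~\ref{secrat} we work over $\QQ$, where
everything can be made explicit, and prove
Theorem~\ref{real} and the upper bound just
mentioned.

Several of the ingredients are borrowed. The idea of
amplifying a gain at one prime by splitting that
prime in a tower of bounded root discriminant comes
from the disproof of Erd\H{o}s's planar unit
distance conjecture by OpenAI (\cite{OAI}). We use
it in the form given by Alon et al.\ (\cite{ABG}),
where the reduction to a single prime is due to
Sawin; see also \cite{Saw}. Averaging over lattices
with their masses goes back to Siegel (\cite{Sie}),
and the lattices of Section~\ref{secrat} are
Kneser's neighbors (\cite{Kne}). Our choice of
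denominators there resembles the extremal
constructions for $S$-unit equations (\cite{EST})
and for GCD sums (\cite{ABS}). Orthogonal integer
vectors of a common length are studied in
\cite{GKMS}.

\section{Orthogonal triples and lattices}
\label{seccount}
It suffices to make the ratio $t(X)/|X|$ large while
keeping an upper bound on $|X|$:

\begin{lemma}
\label{copies}
Let $X$ be a nonempty set of at most $n$ lines in
$\RR^3$ {\rm (}respectively $\CC^3${\rm )} with
$t(X)\geq\kappa|X|$. Then $f_\RR(n)$
{\rm (}respectively $f_\CC(n)${\rm )} is at least
$\kappa n/2$.
\end{lemma}
\begin{pf}
The isometries taking one given line to another form
a set of Haar measure $0$. Hence there are
$\lfloor n/|X|\rfloor\geq n/(2|X|)$ pairwise
disjoint isometric copies of $X$. Take their union.
\end{pf}

Our sets $X$ will consist of lines which have a
small denominator with respect to a unimodular
lattice $L$. It is hard to count the orthogonal
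triples attached to a fixed $L$. It is much easier
to fix the triple and count the lattices, for this
is a local question. The passage from one count to
the other is made as follows.

If a group $\Gamma$ acts on a set $S$ with finite
stabilizers $\Gamma_s$, put
\[ \mass(\Gamma,S)=\sum_{s\in\Gamma\bs S}
   \frac1{|\Gamma_s|}. \]

\begin{lemma}
\label{mass}
Let $\phi:S\to S'$ be a $\Gamma$-equivariant map.

\noindent {\rm 1.}\ If $\phi$ has finite fibers and
the stabilizers on $S'$ are finite, then
\[ \mass(\Gamma,S)=\sum_{s'\in\Gamma\bs S'}
   \frac{|\phi^{-1}(s')|}{|\Gamma_{s'}|}. \]
{\rm 2.}\ If $\Gamma$ is transitive on $S'$, then
$\mass(\Gamma,S)=\mass(\Gamma_{s'},\phi^{-1}(s'))$
for any $s'\in S'$.
\end{lemma}
\begin{pf}
The $\Gamma$-orbits above the orbit of $s'$
correspond to the $\Gamma_{s'}$-orbits on
$\phi^{-1}(s')$, with the same stabilizers. This
gives part 2, and part 1 follows by the
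orbit-stabilizer formula.
\end{pf}

The local questions will reduce to counting
subgroups. Let $p$ be a prime and $k\geq1$. Set
$W=(\ZZ/p^k\ZZ)^3$, and let $W_1,W_2,W_3$ be the
coordinate axes of $W$.

\begin{proposition}
\label{local}
{\rm 1.}\ At most $p^{2k}$ subgroups $G$ of $W$
satisfy $G\cap W_1=G\cap(W_2+W_3)=0$.

\noindent {\rm 2.}\ At least $k(1-1/p)^2p^{2k}$
subgroups $G$ of $W$ satisfy
$G\cap W_1=G\cap W_2=G\cap W_3=0$.
\end{proposition}
\begin{pf}
1.\ The first coordinate is injective on $G$. So $G$
is cyclic, say of order $p^j$, and has a generator
$(p^{k-j},u)$ with $u\in(\ZZ/p^k\ZZ)^2$. The
projection to the last two coordinates is also
injective on $G$, so $u$ has order exactly $p^j$.
Thus $u$ determines $j$, and hence $G$.

\noindent 2.\ Choose integers $i,a,b,c$ with
\[ 0\leq i<k,\quad 0\leq a<p^i,\quad
   0\leq b<p^k,\quad 0\leq c<p^{k-i}, \]
such that $c$ and $b-ac$ are prime to $p$. For each
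$i$ there are $(1-1/p)^2p^{2k}$ choices. Let $G$ be
generated by $(1,a,b)$ and $(0,p^i,p^ic)$. Its
elements are the vectors
\[ (x,\ xa+yp^i,\ xb+yp^ic),
   \qquad x,y\in\ZZ/p^k\ZZ. \]
If the last two coordinates vanish then $x(b-ac)=0$,
so $x=0$. If the first coordinate vanishes then the
other two differ by the unit factor $c$. Hence $G$
meets each axis trivially. The elements of $G$ with
first coordinate $0$ determine $i$ and $c$. After
that, $(1,a,b)$ is the only element of $G$ whose
first coordinate is $1$ and whose second is
represented in $[0,p^i)$. Different choices
therefore give different subgroups.
\end{pf}

Part 1 will count lines and part 2 will count
triples. Their ratio grows with $k$, and in the next
section it is raised to the power of the degree of a
number field.

\section{Hermitian lattices}
\label{secherm}

\runin{The fields}
We use the following consequence of the
Golod-Shafarevich theorem, established in
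\cite[Section 2.1, proof of Theorem 1.1]{ABG}. Much
more general results of this kind are in \cite{HMR}.

\begin{theorem}
\label{tower}
There is an infinite totally real Galois pro-$2$
extension of $\QQ$ which is unramified outside
$\{3,5,7,11,13,17\}$ and in which $101$ splits
completely.
\end{theorem}

Put $p=101$. For every power $d$ of $2$ this
extension has a subfield $F$ of degree $d$. Set
$K=F(\sqrt{-1})\subset\CC$. This is a CM field of
degree $2d$, so complex conjugation commutes with
all of its embeddings into $\CC$. As
$p\equiv1\pmod4$, the prime $p$ splits completely in
$K$. The ramification of $F$ is tame, which gives
$|\Disc F|\leq255255^d$ and
\[ |\Disc K|\leq\rho^{2d},\qquad \rho=510510. \]
The constants named below do not depend on $d$.

We shall repeatedly use the standard packing bound:
if all nonzero elements of an additive subgroup of
an $N$-dimensional real normed space have norm
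$\geq1$, then at most
\begin{equation}
\label{pack}
 (2Y+1)^N
\end{equation}
of its elements have norm $\leq Y$. Indeed the open
balls of radius $1/2$ around them are disjoint and
lie in a ball of radius $Y+1/2$. For $\alpha\in K$
let $\|\alpha\|$ be the average of
$|\sigma(\alpha)|$ over the $2d$ embeddings
$\sigma$ of $K$. By the inequality of arithmetic and
geometric means,
$|\Nm_{K/\QQ}\alpha|\leq\|\alpha\|^{2d}$. Hence
(\ref{pack}) applies to $\cO_K$ with this norm and
$N=2d$.

\runin{Class numbers}
By a {\em unimodular lattice} of rank $r$ we mean a
full $\cO_K$-lattice $M$, not necessarily free, in
an $r$-dimensional totally positive definite
Hermitian space over $K$, which equals its dual
$M^*=\{v\mid\ip Mv\subset\cO_K\}$.

\begin{proposition}
\label{classes}
There is an absolute constant $C$ such that for each
$r\leq3$ there are at most $C^d$ isometry classes of
unimodular lattices of rank $r$. Each has a finite
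isometry group.
\end{proposition}
\begin{pf}
Regard $M$ as a $\ZZ$-lattice of rank $N=2rd$ with
the positive definite form $\Tr_{K/\QQ}\ip uv$. The
isometries of $M$ preserve this form, so they are
finite in number. The dual of $M$ for this form is
$\gd^{-1}M$, where $\gd$ is the different of $K$.
The Gram determinant is therefore
$|\Disc K|^r\leq\rho^N$.

Let $\mu_1\leq\dots\leq\mu_N$ be the successive
minima of the quadratic form
$\Tr_{K/\QQ}\ip vv=2d\,\|\ip vv\|$. We have
$\mu_1\geq2d$. Hermite's constant is at most $N$, so
Minkowski's second theorem (\cite[Ch.\ VIII]{Cas})
gives $\mu_1\cdots\mu_N\leq(N\rho)^N$. With
$j=N-2d+1$ it follows that
$(2d)^{N-2d}\mu_j^{2d}\leq(N\rho)^N$, that is,
\[ \mu_j\leq2d\,(r\rho)^r\leq2d\beta,
   \qquad\text{where }\beta=(3\rho)^3. \]
Since $j>2d(r-1)$, any $j$ vectors independent over
$\QQ$ span the whole space over $K$. So $M$ contains
$K$-independent vectors $v_1,\dots,v_r$ with
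$\|\ip{v_a}{v_a}\|\leq\beta$.

At every embedding we have
$2|\sigma\ip{v_a}{v_b}|\leq
\sigma\ip{v_a}{v_a}+\sigma\ip{v_b}{v_b}$. Thus all
entries of the Gram matrix $Q$ of the $v_a$ are
elements of $\cO_K$ with $\|\cdot\|\leq\beta$. By
(\ref{pack}) there are at most $(2\beta+1)^{2dr^2}$
possible $Q$. The matrix $Q$ determines the lattice
$M_0=\sum_a\cO_Kv_a$ up to isometry, and
$M_0\subset M\subset M_0^*$. By Hadamard's
inequality,
\[ [M_0^*:M_0]=\Nm_{K/\QQ}\det Q\leq
   \prod_a\Nm_{K/\QQ}\ip{v_a}{v_a}\leq\beta^{2dr}. \]
The module $M/M_0$ is a finite quotient of a
projective module of rank $r$ over a Dedekind ring,
so it is generated by $r$ elements. This leaves at
most $\beta^{2dr^2}$ choices of $M$ for each $Q$. We
may take $C=(\beta(2\beta+1))^{18}$.
\end{pf}

\runin{Lattices and projections}
Give $K^3$ the form $\ip uv=\sum_iu_i\ov{v_i}$, and
put $R=\cO_K[1/p]$. Let $\Gamma$ be the group of
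unitary $3\times3$ matrices over $R$, and let $\cL$
be the set of unimodular lattices $L\subset K^3$
with $L[1/p]=R^3$. An isometry between two members
of $\cL$ preserves $R^3$, so it lies in $\Gamma$. By
Proposition~\ref{classes}, $\Gamma$ acts on $\cL$
with finitely many orbits and finite stabilizers.

The $2d$ primes of $K$ above $p$ form $d$ conjugate
pairs. Let $\Sigma$ contain one prime from each
pair. For $\gp\in\Sigma$ we have $K_\gp=\QQ_p$, and
the Hermitian form induces a perfect pairing between
$K_\gp^3$ and $K_{\ov\gp}^3$. A lattice $L$ with
$L[1/p]=R^3$ is specified by its completions at the
primes above $p$, which can be arbitrary. It is
unimodular if and only if $L_{\ov\gp}$ is dual to
$L_\gp$ for each $\gp\in\Sigma$. We thus have a
$\Gamma$-equivariant bijection
\begin{equation}
\label{product}
 \cL\simeq\prod_{\gp\in\Sigma}
 \{\ZZ_p\text{-lattices in }K_\gp^3\},
 \qquad L\mapsto(L_\gp)_{\gp\in\Sigma}.
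\end{equation}
By the same duality, a Hermitian matrix over $R$
maps $L\in\cL$ into itself if and only if it maps
$L_\gp$ into itself for every $\gp\in\Sigma$.

Let $e_1,e_2,e_3$ be the orthogonal projections onto
the coordinate axes. The group $\Gamma$ acts on
projections by conjugation. It contains the
permutation matrices, so the $e_i$ lie in a single
orbit. Fix $k\geq1$, to be chosen in~\ref{end}, and
call a projection $e$ in this orbit {\em admissible}
for $L$ if $p^keL\subset L$. Write $E(L)$ for the
set of admissible projections. Write $\Phi(L)$ for
the set of ordered triples in the $\Gamma$-orbit of
$(e_1,e_2,e_3)$ all of whose members are admissible.

Through $K\subset\CC$ the elements of $E(L)$ are the
projections onto distinct lines of $\CC^3$. Call the
set of these lines $X(L)$. Then
\begin{equation}
\label{lines}
 |X(L)|=|E(L)|,\qquad t(X(L))\geq|\Phi(L)|/6.
\end{equation}

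\begin{lemma}
\label{size}
For every $L\in\cL$ we have
$|E(L)|\leq(2p^k+1)^{9d}$.
\end{lemma}
\begin{pf}
The Hermitian $3\times3$ matrices over $K$ form a
$\QQ$-space of dimension $9d$, on which
$a\mapsto d^{-1}\Tr_{F/\QQ}\tr(a^2)$ is the square
of a Euclidean norm. If $a\neq0$ maps $L$ into
itself, then $\tr(a^2)$ is a totally positive
integer of $F$, so $a$ has norm at least $1$. For
$e\in E(L)$ the matrix $p^ke$ has norm $p^k$. Now
apply (\ref{pack}).
\end{pf}

\runin{The two masses}
We next count lines and triples on average over $L$.

\begin{proposition}
\label{average}
We have
\begin{align}
\label{massE}
 \sum_{L\in\Gamma\bs\cL}\frac{|E(L)|}{|\Gamma_L|}
 &\leq\bigl(C^2p^{2k}\bigr)^d,\\
\label{massPhi}
 \sum_{L\in\Gamma\bs\cL}\frac{|\Phi(L)|}{|\Gamma_L|}
 &\geq\bigl(3^{-6}k(1-1/p)^2p^{2k}\bigr)^d.
\end{align}
\end{proposition}
\begin{pf}
The stabilizer $\Gamma_1$ of $e_1$ consists of the
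block diagonal elements of $\Gamma$, with blocks of
sizes $1$ and $2$. Let $\cL_1$ be the set of $L$ for
which $e_1$ is admissible. Consider the set of pairs
$(L,e)$ with $e\in E(L)$. Apply part 1 of
Lemma~\ref{mass} to the map $(L,e)\mapsto L$ and
part 2 to the map $(L,e)\mapsto e$. This shows that
the sum in (\ref{massE}) is $\mass(\Gamma_1,\cL_1)$.

Let $\cL_1^0$ be the set of $M\in\cL$ with
$e_1M\subset M$. Such an $M$ is the orthogonal sum
of unimodular lattices of ranks $1$ and $2$, and
their isometry classes determine its
$\Gamma_1$-orbit. So $\Gamma_1$ has at most $C^{2d}$
orbits on $\cL_1^0$. Using (\ref{product}), define a
$\Gamma_1$-equivariant map
$\pi_1:\cL_1\to\cL_1^0$ by
\[ (\pi_1L)_\gp=(L_\gp\cap\Ima e_1)\oplus
   (L_\gp\cap\Ker e_1),\qquad\gp\in\Sigma. \]
If $\pi_1L=M$, admissibility gives
$M_\gp\subset L_\gp\subset p^{-k}M_\gp$. Choose a
basis of $M_\gp$ adapted to its two summands, and
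use it to identify $p^{-k}M_\gp/M_\gp$ with $W$.
Then $L_\gp/M_\gp$ meets $W_1$ and $W_2+W_3$
trivially. By part 1 of Proposition~\ref{local} each
fiber of $\pi_1$ has at most $p^{2kd}$ elements.
Lemma~\ref{mass} now gives (\ref{massE}).

Likewise the sum in (\ref{massPhi}) is
$\mass(\Gamma_3,\cL_3)$, where $\Gamma_3$ is the
diagonal subgroup of $\Gamma$ and $\cL_3$ is the set
of $L$ for which $e_1,e_2,e_3$ are all admissible.
Define a $\Gamma_3$-equivariant map
$\pi_3:\cL_3\to\cL$ by
\[ (\pi_3L)_\gp=\bigoplus_{i=1}^3
   (L_\gp\cap\Ima e_i),\qquad\gp\in\Sigma. \]
Its fibers are finite, because $L_\gp$ lies between
$(\pi_3L)_\gp$ and $p^{-k}(\pi_3L)_\gp$. We use only
the fiber over $\cO_K^3$. For each $\gp\in\Sigma$
choose a subgroup of $p^{-k}\ZZ_p^3/\ZZ_p^3\simeq W$
which meets each axis trivially, and let $L_\gp$ be
its preimage in $p^{-k}\ZZ_p^3$. Then
$p^ke_iL_\gp\subset\ZZ_p^3\subset L_\gp$, so
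$L\in\cL_3$, and $\pi_3L=\cO_K^3$. By part 2 of
Proposition~\ref{local} this fiber has at least
$(k(1-1/p)^2p^{2k})^d$ elements.

An element of $\Gamma_3$ which stabilizes $\cO_K^3$
has diagonal entries $\alpha\in\cO_K$ with
$\alpha\ov\alpha=1$, and hence with $\|\alpha\|=1$.
By (\ref{pack}) this stabilizer has order at most
$3^{6d}$. Lemma~\ref{mass} gives (\ref{massPhi}).
\end{pf}

\runin{The proof of Theorem~\ref{complex}}
\label{end}
Choose $k$ so large that
\[ k(1-1/p)^2\geq2\cdot3^6C^2. \]
This choice is independent of $d$. The sum in
(\ref{massPhi}) is then positive and at least $2^d$
times the sum in (\ref{massE}). Also $\Phi(L)$ is
empty whenever $E(L)$ is. Hence some $L\in\cL$ has
$E(L)\neq\emptyset$ and $|\Phi(L)|\geq2^d|E(L)|$.
Put $\Theta=(2p^k+1)^9$. By (\ref{lines}) and
Lemma~\ref{size}, for every power $d$ of $2$ we get
a nonempty set $X$ of lines in $\CC^3$ with
\[ |X|\leq\Theta^d,\qquad t(X)\geq2^d|X|/6. \]
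Given $n\geq\Theta$, let $d$ be the largest power of
$2$ with $\Theta^d\leq n$. Then $\Theta^{2d}>n$, and
Lemma~\ref{copies} yields
\[ f_\CC(n)\geq\frac{2^dn}{12}\geq
   \frac{n^{1+\delta_0}}{12},\qquad
   \delta_0=\frac{\log2}{2\log\Theta}. \]
Theorem~\ref{complex} follows with any
$0<\delta<\delta_0$.

\section{Rational lines}
\label{secrat}
We turn to $\RR^3$. Part {\bf A} constructs the
configurations of Theorem~\ref{real}, and part
{\bf B} limits what configurations of this kind can
achieve.

\smallskip
\noindent {\bf A.}\ The {\em denominator} of
$x\in\QQ^3$ is the least positive integer $m$ with
$mx\in\ZZ^3$. Let $P$ be a finite set of primes
congruent to $1$ modulo $4$, and for $A\subset P$
put $m_A=\prod_{p\in A}p$. From now on $p$ denotes a
variable prime of $P$. We need two classical facts.
\begin{enumerate}
\item If all prime factors of $m$ are congruent to
$1$ modulo $4$, then $x_1^2+x_2^2+x_3^2=m^2$ has
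exactly $6m$ integer solutions. This is a case of
Hurwitz's formula (see \cite{Old}). By M\"obius
inversion, exactly $6\prod_{p\in A}(p-1)$ rational
unit vectors have denominator $m_A$.
\item Every positive definite unimodular
$\ZZ$-lattice of rank $3$ is isometric to $\ZZ^3$
(\cite[Ch.\ II]{MH}).
\end{enumerate}

For $p\in P$ the conic $x_1^2+x_2^2+x_3^2=0$ over
$\FF_p$ has $p+1$ points. None of them has two zero
coordinates, and for each $i$ exactly two of them
have $x_i=0$. The other $p-5$ have no zero
coordinate. A {\em marking} $\xi$ is a subset $S$ of
$P$ together with a point $\xi_p$ of the conic for
each $p\in S$. Let $m_i(\xi)$ be the product of
those $p\in S$ for which the $i$th coordinate of
$\xi_p$ is nonzero.

\begin{lemma}
\label{marking}
To each marking $\xi$ one can attach $48$ rational
orthogonal matrices whose $i$th column has
denominator $m_i(\xi)$ for $i=1,2,3$, in such a way
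that different markings have no matrix in common.
\end{lemma}
\begin{pf}
For $p\in S$ use Hensel's lemma to lift $\xi_p$ to a
primitive isotropic vector $u\in\ZZ_p^3$. As $p$ is
odd, there is a basis $u,u',w$ of $\ZZ_p^3$ in which
$u'$ is isotropic, $u\cdot u'=1$, and $w$ is
orthogonal to $u$ and $u'$. Let $\Lambda_p$ be the
$\ZZ_p$-lattice with basis $p^{-1}u,\,pu',\,w$. It
is unimodular, and
\begin{equation}
\label{meet}
 \Lambda_p\cap\ZZ_p^3=
 \{v\in\ZZ_p^3\mid v\cdot u\equiv0\bmod p\}.
\end{equation}
Let $\Lambda_\xi\subset\QQ^3$ be the lattice with
these completions at the primes of $S$ which agrees
with $\ZZ^3$ at all other primes. It is unimodular,
so there are $48$ rational orthogonal matrices $g$
with $g\Lambda_\xi=\ZZ^3$. Any one of them
determines $\Lambda_\xi$, and by (\ref{meet}) this
lattice determines $\xi$.

Let $\epsilon_i$ be the $i$th standard basis vector.
The denominator of $g\epsilon_i$ is the least $m$
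with $m\epsilon_i\in\Lambda_\xi$. By (\ref{meet}) we
always have $p\epsilon_i\in\Lambda_p$, and
$\epsilon_i\in\Lambda_p$ exactly when the $i$th
coordinate of $\xi_p$ is zero. So this denominator
is $m_i(\xi)$.
\end{pf}

If we allowed all denominators dividing $m_P$, we
would have $\prod_{p\in P}(p+2)$ markings against
$3m_P$ lines, and the gain would be slight. It
becomes much larger when the number of prime factors
of the denominator is prescribed. Put $\ell=|P|$,
fix $0\leq s\leq\ell$, and let $X$ be the set of
lines spanned by the rational unit vectors of
denominator $m_A$, where $A$ runs over the
$s$-element subsets of $P$. Then
\begin{equation}
\label{sizeX}
 |X|=3\sum_{|A|=s}\ \prod_{p\in A}(p-1).
\end{equation}

\begin{proposition}
\label{ratio}
Suppose that $P\subset[13,y]$, and let $r$ be an
integer with $0\leq r\leq\min(s/2,\ell-s)$. Then
\[ \frac{t(X)}{|X|}\geq\frac13
   \binom sr\binom{s-r}r\binom{\ell-s}r
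   \Bigl(\frac8{y^2}\Bigr)^r
   \prod_{p\in P}\frac{p-5}{p-1}. \]
\end{proposition}
\begin{pf}
Choose $A\subset P$ with $|A|=s$. Then choose
disjoint sets $B_1\subset P\setminus A$ and
$B_2,B_3\subset A$, each with $r$ elements. Consider
the markings with $S=A\cup B_1$ in which $\xi_p$ has
$i$th coordinate zero for $p\in B_i$, and has no
zero coordinate for the remaining $p\in S$. For such
a marking $m_1(\xi),m_2(\xi),m_3(\xi)$ are the
products over
\[ A,\qquad(A\setminus B_2)\cup B_1,\qquad
   (A\setminus B_3)\cup B_1. \]
Each of these sets has $s$ elements. Hence the
columns of the matrices of Lemma~\ref{marking} span
three mutually orthogonal lines of $X$. A triple of
such lines arises from exactly $48$ orthogonal
matrices, so $t(X)$ is at least the total number of
these markings.

The marking determines $A,B_1,B_2,B_3$. For given
sets, the number of markings is
\[ 8^r\prod_{p\in A\setminus(B_2\cup B_3)}(p-5)
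   \ \geq\ \Bigl(\frac8{y^2}\Bigr)^r
   \prod_{p\in P}\frac{p-5}{p-1}\,
   \prod_{p\in A}(p-1). \]
Sum over the $B_i$ and over $A$, and compare with
(\ref{sizeX}).
\end{pf}

We can now prove Theorem~\ref{real}. Let $P$ consist
of all the primes $p\equiv1\pmod4$ in $[13,y]$, and
let $y\to\infty$. The prime number theorem for
progressions gives $\ell\sim y/(2\log y)$. Take
\[ s=\lfloor2\ell/3\rfloor,\qquad
   r=\lfloor\lambda\rfloor,\qquad
   \text{where }\lambda=
   \Bigl(\frac{32\,\ell^3}{27\,y^2}\Bigr)^{1/3}. \]
Then $r\to\infty$ and $r=o(\ell)$, so that
\[ 8(s-2r)^2(\ell-s-r)/y^2=(1+o(1))\lambda^3. \]
The product of the three binomial coefficients in
Proposition~\ref{ratio} is at least
$(s-2r)^{2r}(\ell-s-r)^r/(r!)^3$. The product over
$P$ is at least $(\log y)^{-O(1)}$, by Mertens's
estimate. Stirling's formula gives
$\log(\lambda^r/r!)=(1+o(1))\lambda$, and therefore
\[ \log\frac{t(X)}{|X|}\geq(3-o(1))\lambda=
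   (4^{1/3}-o(1))\frac{y^{1/3}}{\log y}. \]
On the other hand (\ref{sizeX}) gives
\[ |X|\leq3\cdot2^\ell y^s=\exp((1/3+o(1))y). \]
Fix $0<\eta<1$ and put $y=(3-\eta)\log n$. For large
$n$ we have $|X|\leq n$, and Lemma~\ref{copies}
yields
\[ \log\frac{f_\RR(n)}n\geq
   \bigl((12-4\eta)^{1/3}-o(1)\bigr)
   \frac{(\log n)^{1/3}}{\log\log n}. \]
As $\eta$ is arbitrary, Theorem~\ref{real} follows.

\smallskip
\noindent {\bf B.}\ The lines of the set $X$ just
constructed are spanned by integer vectors of length
$m_A\leq|X|^2$. In such a situation the exponent of
$t(X)$ must be $1$. Let $\tau(N)$ denote the number
of divisors of $N$.

\begin{proposition}
\label{upper}
Let $X$ be a set of $n$ lines in $\RR^3$, each
spanned by an integer vector of length at most $H$.
Then
\[ t(X)\leq n\max_{N\leq H^2}\tau(N). \]
In particular, if $H\leq n^A$ for a fixed $A$, then
$t(X)\leq n^{1+O(1/\log\log n)}$.
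\end{proposition}
\begin{pf}
Represent the lines by primitive integer vectors,
and assign each triple to one of its longest
vectors. Fix $x$ and put $N=|x|^2$. It is enough to
show that at most $\tau(N)$ triples are assigned to
$x$.

The plane lattice $\Lambda=\ZZ^3\cap x^\perp$ has
covolume $\sqrt N$. Since $\ZZ^3$ is unimodular and
$x$ is primitive, $\Lambda^*/\Lambda$ is isomorphic
to $(\ZZ x)^*/\ZZ x$, which is cyclic of order $N$.
Let $x,u,v$ be a triple assigned to $x$, and define
positive integers $b,c$ by $u\cdot\Lambda=b\ZZ$ and
$v\cdot\Lambda=c\ZZ$. The map $w\mapsto(w\cdot u)/b$
takes $\Lambda$ onto $\ZZ$ with kernel $\ZZ v$. So
the index of $\ZZ u+\ZZ v$ in $\Lambda$ is
$|u|^2/b$. By symmetry it is also $|v|^2/c$, and by
comparing areas it is $|u||v|/\sqrt N$. Hence
$bc=N$. After exchanging $u$ and $v$ if necessary we
have $b\geq\sqrt N$.

Now $u$ lies in $\Lambda_b=\Lambda\cap b\Lambda^*$.
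The group $b^{-1}\Lambda_b/\Lambda$ is the
$b$-torsion of $\Lambda^*/\Lambda$, which has order
$b$. Thus $\Lambda_b$ has covolume $b\sqrt N\geq N$,
and any two independent vectors of $\Lambda_b$ of
length at most $\sqrt N$ must be orthogonal. Since
$|u|\leq\sqrt N$, the unordered pair
$\{\RR u,\RR v\}$ is determined by $x$ and by the
divisor $b$ of $N$. This proves the first assertion.
The second follows from the divisor bound
$\tau(N)\leq N^{O(1/\log\log N)}$.
\end{pf}

\end{document}
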